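\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sh}{\operatorname{Sh}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{defn}{Definition}
\newtheorem*{known}{Completion theorem}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}


\begin{document}

\title{Starshaped cells and simplicial collapses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Goodrick conjectured that every linear triangulation of a starshaped $n$-cell in $\R^n$ is simplicially collapsible. We settle this conjecture in every dimension: it is true for $n\leq 3$ and false for $n\geq 4$. The counterexamples are bounded by rationally starshaped spheres, the spheres which encode LVMB manifolds. We obtain them by prescribing a few cones and completing these to a fan. The obstruction is a dihedral covering whose group needs more generators than its branching locus has vertices. The boundary spheres are not collapsible either, whichever facet is removed.
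\end{abstract}

\section*{Introduction}

Every triangulated disc is collapsible, but Bing \cite{Bi} and Goodrick \cite{G} found triangulated $3$-balls which are not. Their examples contain knots made of very few edges, and this cannot happen when the simplices are straight. Two classical conjectures, recorded as Problem 5.5 of Kirby's list \cite{K}, predict that straightness and a simple shape are enough to ensure collapsibility. The conjecture of Lickorish concerns the linear triangulations of a simplex. The conjecture of Goodrick concerns the linear triangulations of any starshaped $n$-cell in $\R^n$.

Chillingworth \cite{C} proved that linear triangulations of convex $3$-cells are collapsible. The best general results are due to Adiprasito and Benedetti \cite{AB}: a linear triangulation of a convex polytope becomes collapsible after one barycentric subdivision, and a linear triangulation of a starshaped polyhedron in $\R^n$ becomes collapsible after $n-2$ such subdivisions. To our knowledge, Goodrick's conjecture was open for every $n\geq 3$. The aim of this paper is to decide it. We do not decide Lickorish's conjecture, since our counterexamples are not convex.

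We take the notion of a rationally starshaped sphere from Tambour's work on LVMB manifolds \cite{T}. There, such a sphere is treated as a complete rational fan, with no convexity assumption, and it is shown that any such fan can be prescribed in advance. We use the same correspondence between spheres and fans in one step of the design of a starshaped cell. We first choose vectors with many linear dependencies and some cones spanned by them. We then let a complete fan containing these cones provide the boundary of the cell.

Three older ideas enter the construction. Bounding the number of generators of a knot group by means of a collapse goes back to \cite{Bi,G,Li}; see also \cite{BZ}. These bounds count the faces of codimension two, while ours counts only vertices. Configurations whose vertices are all hidden from a central point are known in computational geometry, through Seidel's polyhedron \cite{O} and Viglietta's spherical diagrams \cite{V}. Finally, we detect generators with Fox colourings and with Fox's description of branched coverings \cite{F}.

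The first part gives the obstruction to collapsibility. The second part proves the conjecture in dimension three, by a sweeping argument which extends that of \cite{C}. In the third part, we describe twelve segments with hidden ends and place many copies of them in $\R^4$ on few vertices. In the fourth part, complete fans are used to enclose these copies in a starshaped cell. The fifth part assembles the counterexamples and draws a consequence for LVMB manifolds.

Our results are the following.

\begin{thm}\label{three}
For $n\leq 3$, every linear triangulation of a starshaped $n$-cell in $\R^n$ is collapsible.
\end{thm}

\begin{thm}\label{four}
For every $n\geq 4$, there is a starshaped $n$-cell in $\R^n$ with a linear triangulation $T$ which is not collapsible. Moreover, $\partial T$ is a rationally starshaped sphere, and no complex obtained from $\partial T$ by removing one facet is collapsible.
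\end{thm}

\subsection*{Notations}

\begin{itemize}
\item All complexes and fans are finite. We write $|K|$ for the support of a complex $K$ and $f_0(K)$ for its number of vertices. A \emph{linear triangulation} of a subset of $\R^n$ is a geometric simplicial complex with this support. It is \emph{rational} if its vertices lie in $\Q^n$.
\item An \emph{elementary collapse} removes two simplices $\sigma\subset\tau$, where $\tau$ is the only simplex properly containing $\sigma$. A complex is \emph{collapsible} if such moves reduce it to a vertex. It then collapses to a spanning tree, hence to any of its vertices.
\item A \emph{starshaped $n$-cell} is a subset $B$ of $\R^n$, homeomorphic to a closed $n$-ball, such that $[0,x]\subset B$ for all $x\in B$.
\item Following \cite{T}, a simplicial $(n-1)$-sphere is \emph{rationally starshaped} if it has a rational realization in $\R^n\setminus\{0\}$ which meets every ray from $0$ exactly once.
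\item A point $y$ is \emph{behind} a point $x\neq0$ if $y=\lambda x$ with $\lambda>1$. The \emph{shadow} of a set $X$ is $\Sh(X)=\{\lambda x : x\in X,\ \lambda\geq1\}$.
\item Homology has coefficients in $\Z/2$.
\end{itemize}

\section{Collapses and coverings}

In this section, $T$ is a triangulation of a compact connected manifold of dimension at least $3$, possibly with boundary, and $L$ is a subcomplex of codimension at least $2$. For a simplex $\sigma$ of $T$, let $U_\sigma$ be the open star of $\sigma$ with $|L|$ removed. This set is nonempty and connected.

\begin{defn}
Let $\rho:\pi_1(|T|\setminus|L|)\to D$ be a homomorphism. The \emph{local group} of $\rho$ at a vertex $v$ is the image of $\pi_1(U_v)$ in $D$. It is defined up to conjugation.
\end{defn}

The open star of $v$ is a cone with apex $v$, and $|L|$ meets it in a subcone or not at all. So the local group can be computed with loops arbitrarily close to $v$, and it is trivial if $v\notin L$.

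\begin{prop}\label{generation}
Assume that $\rho$ is onto, and that either $T$, or $T$ with one facet removed, is collapsible. Then one can choose one conjugate of the local group at each vertex so that the chosen subgroups generate $D$.
\end{prop}

\begin{proof}
Let $p:E\to|T|\setminus|L|$ be the connected regular covering with group $D$ defined by $\rho$. We call \emph{lift} of $\sigma$ a connected component of $p^{-1}(U_\sigma)$. The group $D$ permutes the lifts of $\sigma$ transitively, and the stabilizer of a lift of a vertex is a conjugate of its local group. If $\sigma\subset\tau$, then $U_\tau\subset U_\sigma$. So each lift of $\tau$ lies in a unique lift of $\sigma$, and each lift of $\sigma$ contains a lift of $\tau$.

The lifts of the vertices and of the edges thus form a graph $\Gamma$. The lifts of the vertices cover $E$, and two distinct ones meet only if they contain a common lift of an edge. Hence $\Gamma$ is connected.

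Fix a collapsing sequence. The edges which are removed together with a vertex form a spanning tree $\Theta$ of $T$. Every other edge is removed together with a triangle. List these edges as $e_1,e_2,\dots$, in the reverse order of their removal. Then $e_i$ lies in a triangle $t_i$ whose two other edges belong to $\Theta\cup\{e_1,\dots,e_{i-1}\}$. Every lift of $e_i$ contains a lift of $t_i$, so its two ends are joined by lifts of these two other edges. By induction on $i$, the part $\widetilde\Theta$ of $\Gamma$ lying over $\Theta$ is connected.

Since $\Theta$ is a tree, it lifts to a tree $\Theta_0\subset\widetilde\Theta$. Let $D'$ be the subgroup generated by the stabilizers of the vertices of $\Theta_0$. An edge of $\widetilde\Theta$ issuing from a vertex $\tilde v$ of $\Theta_0$ is the image of an edge of $\Theta_0$ by an element fixing $\tilde v$. So $D'\Theta_0$ is a union of components of $\widetilde\Theta$, and therefore equals $\widetilde\Theta$. For $g\in D$, we get $g\tilde v=g'\tilde v$ with $g'\in D'$. As $D'$ contains the stabilizer of $\tilde v$, this gives $g\in D'$.
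\end{proof}

We apply this to the group $D_N$ of the maps $x\mapsto\pm x+c$ of $\F_7^N$. Its elements of order two are the reflections $r_c(x)=2c-x$. They satisfy
\begin{equation}\label{conj}
r_c\,r_a\,r_c=r_{2c-a}.
\end{equation}

\begin{cor}\label{bound}
Let $N\geq1$ and let $\rho:\pi_1(|T|\setminus|L|)\to D_N$ be onto, with all local groups of order at most $2$. If $f_0(L)\leq N$, then neither $T$ nor $T$ with one facet removed is collapsible.
\end{cor}

\begin{proof}
Otherwise, $D_N$ is generated by reflections $r_{c_1},\dots,r_{c_q}$ with $q\leq f_0(L)$. The translations in the group that they generate are spanned by the vectors $c_i-c_1$. So $N\leq q-1$, a contradiction.
\end{proof}

\section{Starshaped cells of dimension three}

We begin with a standard fact about subcomplexes of surfaces.

\begin{prop}\label{surface}
Let $\Lambda$ be a complex of dimension at most $2$ in which every edge lies in at most two triangles. If $\Lambda'$ is a subcomplex with $H_*(\Lambda,\Lambda')=0$, then $\Lambda$ collapses to $\Lambda'$. In particular, $\Lambda$ is collapsible if it is acyclic.
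\end{prop}

\begin{proof}
If some triangles lie outside $\Lambda'$, their sum is not a relative cycle. So some edge outside $\Lambda'$ lies in exactly one triangle, and we can collapse this pair. Once no such triangle is left, $\Lambda/\Lambda'$ is a tree, and we remove its leaves one at a time.
\end{proof}

Now let $T$ be a linear triangulation of a starshaped $3$-cell $B$. Fix a linear form $z$ which is injective on the vertices and does not vanish at any nonzero vertex. For a vertex $v$, let $\Lambda_v$ and $\Lambda'_v$ be the parts of the links of $v$ in $T$ and in $\partial T$ which are spanned by the vertices lower than $v$. Let $C_v$ be the tangent cone of $B$ at $v$, and let $\Pi$ be the plane $\{z=-1\}$.

The points of the link which are lower than $v$ retract by deformation onto $|\Lambda_v|$, linearly in each simplex. Projecting from $v$, we obtain a homotopy equivalence of pairs
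\begin{equation}\label{link}
(\Lambda_v,\Lambda'_v)\simeq(C_v\cap\Pi,\ \partial C_v\cap\Pi).
\end{equation}

\begin{prop}\label{links}
Let $v$ be a vertex of $T$.
\begin{enumerate}
\item If $z(v)>0$, or if $v\notin\partial T$, then $\Lambda_v$ is acyclic.
\item If $z(v)<0$ and $v\in\partial T$, then $H_*(\Lambda_v,\Lambda'_v)=0$.
\item If $0$ is a vertex, then, after replacing $z$ with $-z$ if necessary, every component of $\Lambda_0$ is acyclic.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y\in C_v$ and $t\geq0$. For small $\delta>0$, the point $(1-\delta t)(v+\delta y)$ lies in $B$. Letting $\delta$ tend to $0$ gives
\begin{equation}\label{inward}
y-tv\in C_v.
\end{equation}

1) If $z(v)>0$, then (\ref{inward}) shows that $C_v\cap\Pi$ is starshaped with respect to $-v/z(v)$. If $v\notin\partial T$, then $C_v\cap\Pi=\Pi$. We conclude by (\ref{link}).

2) Let $O$ be the closure of $\R^3\setminus C_v$. It is a nonempty closed cone, and by (\ref{inward}) it is stable under adding nonnegative multiples of $v$. So $O\cap\Pi$ is starshaped with respect to $v/|z(v)|$. Since $O\cap C_v=\partial C_v$, excision and (\ref{link}) give $H_*(\Lambda_v,\Lambda'_v)\simeq H_*(\Pi,O\cap\Pi)=0$.

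3) If a component of $C_0\cap\Pi$ is not acyclic, then $\Pi\setminus C_0$ has a bounded component. The cone over it is open and closed in $\R^3\setminus C_0$. This last set is connected, because the link of $0$ is then a disc. So $\R^3\setminus C_0\subset\{z<0\}$. After replacing $z$ with $-z$, we have $C_0\cap\Pi=\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
For $n\leq2$, Proposition \ref{surface} applies directly. Let $n=3$, and choose the sign of $z$ as in Proposition \ref{links}. Let $K$ be the subcomplex spanned by the vertices with $z<0$.

We first treat the vertices with $z>0$, from top to bottom. When we reach $v$, its link in the remaining complex is $\Lambda_v$. By Propositions \ref{links} and \ref{surface}, $\Lambda_v$ collapses to a vertex $w$. We perform the cones with apex $v$ over these collapses, and then remove $v$ with the edge $[v,w]$.

If $0$ is not a vertex, we are left with $K$, which is therefore acyclic. If $0$ is a vertex, we collapse each component of $\Lambda_0$ to a vertex $w_j$ and perform the corresponding collapses in the star of $0$. We are left with the union of $K$, of $0$ and of the edges $[0,w_j]$. As this union is acyclic, every component of $K$ is acyclic and contains exactly one $w_j$. In both cases, it suffices to show that each component of $K$ is collapsible.

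We treat the vertices of $K$ from top to bottom, removing only simplices which are not in $\partial T$. If $v\notin\partial T$, we remove $v$ as above. If $v\in\partial T$, then $\Lambda_v$ collapses to $\Lambda'_v$, and we perform the cones over these collapses. This removes exactly the simplices outside $\partial T$ whose highest vertex is $v$. The simplices kept at earlier steps do not interfere, since all their faces lie in $\partial T$.

So $K$ collapses to $K\cap\partial T$. The components of this complex are acyclic and lie in a $2$-sphere. By Proposition \ref{surface}, they are collapsible.
\end{proof}

\section{Segments with hidden ends}

\subsection{Twelve segments}

For $a,b\in\{-1,1\}$, consider the following segments of $\R^3$, with parameter $t\in[-5,5]$:
\[
X_{ab}=\{(t,a,2b)\},\qquad Y_{ab}=\{(2b,t,a)\},\qquad Z_{ab}=\{(a,2b,t)\}.
\]
Let $G_0$ be their union. We give them weights in $\F_7$:
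\[
c(X_{ab})=4,\qquad c(Y_{ab})=2,\qquad c(Z_{ab})=1.
\]
The points with parameter $\pm\frac12$ are called \emph{front points}, and those with parameter $\pm4$ are called \emph{rear points}. The two rear points cut a segment into a \emph{middle piece} and two \emph{outer pieces}.

\begin{prop}\label{twelve}
The twelve segments are disjoint. If $y\in G_0$ is behind $x\in G_0$, then $y=2x$, the point $x$ is a front point of a segment $s$, the point $y$ is a rear point of a segment $s'$, and $c(s')=2c(s)$. Every rear point is behind exactly one front point.
\end{prop}

\begin{proof}
Two distinct points on segments of the same letter are never positively proportional. The equation $(t,a,2b)=\lambda(2b',t',a')$ with $\lambda>0$ is equivalent to
\[
a'=b,\qquad\lambda=2,\qquad t=4b',\qquad t'=a/2.
\]
So the segments $X$ pass behind the segments $Y$ as stated. By cyclic permutation of the coordinates, the segments $Y$ pass behind the segments $Z$, and the segments $Z$ pass behind the segments $X$. Finally, $4=2\cdot2$, $2=2\cdot1$ and $1=2\cdot4$ in $\F_7$.
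\end{proof}

\begin{rmq}
Seen from the origin, the middle pieces form a closed system: each of them ends behind two others. Colouring the middle pieces by their weights and the outer pieces by $0$ gives a nonzero Fox colouring which vanishes near all the ends.
\end{rmq}

\subsection{Many copies on few vertices}

Since $G_0=-G_0$, we can write the ends of the twelve segments as $\pm v_1,\dots,\pm v_{12}$. By Proposition \ref{twelve}, $G_0\cap\R v_i=\{\pm v_i\}$. Fix an integer $m\geq1$ and put $I=\{1,\dots,m\}^{12}$.

\begin{prop}\label{copies}
There are injective rational linear maps $F_\nu:\R^3\to\R^4$, for $\nu\in I$, such that:
\begin{enumerate}
\item there are at most $24m^{11}$ distinct points $F_\nu(\pm v_i)$;
\item if $\nu\neq\mu$ and $F_\nu(x)=\lambda F_\mu(x')$, with $x,x'\in G_0$ and $\lambda>0$, then $\lambda=1$ and $x=x'$ is an end of a segment.
\end{enumerate}
\end{prop}

\begin{proof}
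Let $P$ be the vector space of the tuples $(F,\phi_1,\dots,\phi_{12})$ of linear maps $\R^3\to\R^4$ with $\phi_i(v_i)=0$. We put
\[
F_\nu=F+\sum_{i=1}^{12}\nu_i\phi_i .
\]
The point $F_\nu(\pm v_i)$ does not depend on $\nu_i$, which gives the first property.

Fix $\nu\neq\mu$. For $x\in G_0$ and $y\in\R_{>0}\,G_0$, the expression
\[
F_\nu(x)-F_\mu(y)=F(x-y)+\sum_i\phi_i(\nu_ix-\mu_iy)
\]
is a linear map $P\to\R^4$. It is onto if $x\neq y$. It is also onto if $x=y$ and $x\notin\R v_i$ for some $i$ with $\nu_i\neq\mu_i$. In the remaining case, $x=y$ is an end, and then $y=\lambda x'$ forces $x'=x$ and $\lambda=1$.

The pairs $(x,y)$ form a semialgebraic set of dimension $3$, and each pair for which the map is onto imposes four independent conditions on $P$. So the tuples which violate the second property lie in a semialgebraic subset of positive codimension. The same is true of the tuples for which some $F_\nu$ is not injective. We choose a rational tuple outside these subsets.
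\end{proof}

Let $G=\bigcup_\nu F_\nu(G_0)$. It is a graph with straight edges, which we still call segments, and its set $V$ of vertices has at most $24m^{11}$ elements. We transport front points, rear points and pieces by the maps $F_\nu$. By Propositions \ref{twelve} and \ref{copies}, a point of $G$ is behind another one only if they are a rear point and the corresponding front point of the same copy.

We now thicken $G$ in one direction.

\begin{prop}\label{thick}
There are $k\in\Q^4$ and a rational $\varepsilon>0$ with the following property. For $x,x'\in G$, $u,u'\in[-\varepsilon,\varepsilon]$ and $\lambda>0$, we have $x+uk\neq0$ and
\[
x'+u'k=\lambda(x+uk)\quad\Longleftrightarrow\quad x'=\lambda x\ \text{ and }\ u'=\lambda u .
\]
\end{prop}

\begin{proof}
If some ray meets two segments $s$ and $s'$, possibly equal, then $s\cup s'$ spans a subspace of dimension at most $3$. We choose $k$ outside all these subspaces. The equivalence then holds for $x\in s$ and $x'\in s'$, because $(\lambda u-u')k=x'-\lambda x$ lies in the span of $s\cup s'$. If no ray meets both $s$ and $s'$, then by compactness no ray meets both $s+[-\varepsilon,\varepsilon]k$ and $s'+[-\varepsilon,\varepsilon]k$ when $\varepsilon$ is small.
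\end{proof}

Put $J=[-\varepsilon,\varepsilon]k$. By Proposition \ref{thick}, the parallelograms $s+J$ meet only along the sides $v+J$, $v\in V$. Cutting each of them along a diagonal, we obtain a rational complex $L$ of dimension $2$ with
\begin{equation}\label{count}
|L|=G+J,\qquad f_0(L)\leq48m^{11}.
\end{equation}
Let $A$ be the subcomplex formed by the sides of the parallelograms. If a point of $|L|$ lies behind $x+uk$, then $x$ is a front point and $|u|\leq\varepsilon/2$. Therefore:
\begin{equation}\label{visible}
\text{no point of $|L|$ is behind a point of $|A|$.}
\end{equation}

\section{Connection with complete fans}

We have to enclose $L$ in a starshaped cell without adding any vertex to $L$. We use the following theorem, which is the combinatorial form of Sumihiro's equivariant completion of toric varieties; see \cite{EI} for a direct proof.

\begin{known}
Every rational fan in $\R^n$ is a subfan of a complete rational fan.
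\end{known}

We also use the \emph{barycentric subdivision relative to} a simplicial subfan $\Sigma_0$ of a rational fan $\Sigma$. One chooses a rational ray in the relative interior of each cone of $\Sigma\setminus\Sigma_0$. A cone of the subdivision is generated by a cone $\tau\in\Sigma_0$ and by the rays chosen in a chain of cones of $\Sigma\setminus\Sigma_0$ having $\tau$ as a face. This subdivision is simplicial and contains $\Sigma_0$. A cone of it belongs to $\Sigma_0$ as soon as all its rays do.

\begin{prop}\label{cell}
Let $L$ be a rational complex in $\R^n\setminus\{0\}$, and let $A$ be a subcomplex satisfying (\ref{visible}). Then there is a starshaped $n$-cell $B$ with a rational linear triangulation $T$ such that:
\begin{enumerate}
\item every ray from $0$ meets $\partial B$ exactly once, and $0\notin\partial B$;
\item $L$ is a subcomplex of $T$, and $|L|\cap\partial B=|A|$.
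\end{enumerate}
In particular, $\partial T$ is rationally starshaped and $\Sh(|A|)\cap B=|A|$.
\end{prop}

\begin{proof}
By (\ref{visible}), a ray meets $|A|$ at most once. So the cones over the simplices of $A$ form a simplicial rational fan $\Sigma_A$. We complete it and subdivide barycentrically relative to $\Sigma_A$. Let $\Sigma$ be the resulting fan. We generate the rays of $\Sigma_A$ by the vertices of $A$, and the other rays by any rational vectors.

Let $g_0$ and $h$ be the functions, linear on the cones of $\Sigma$, such that $(g_0,h)=(1,0)$ at the vertices of $A$ and $(g_0,h)=(0,1)$ at the other generators. Both are nonnegative, and $h$ vanishes exactly on the support of $\Sigma_A$. By (\ref{visible}), we have $g_0\leq1$ on $|L|\cap\{h=0\}$, with equality exactly on $|A|$.

Consider an auxiliary triangulation of $|L|$ on whose simplices $g_0$ and $h$ are affine. Choose a rational $C>0$ such that $g_0-Ch<1$ at all its vertices where $h>0$. Then $g_0-Ch\leq1$ on $|L|$, with equality exactly on $|A|$. Choose a rational $\eta\in(0,1)$ such that $\eta(g_0+h)<1$ on $|L|$, and put
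\[
g=\max\bigl(g_0-Ch,\ \eta(g_0+h)\bigr),\qquad B=\{g\leq1\}.
\]
The function $g$ is positively homogeneous and positive outside $0$. So $B$ is a starshaped cell with the first property. It contains $|L|$, and $|L|\cap\partial B=|A|$.

We cut the cones of $\Sigma$ along the locus where the two terms of the maximum agree. The cones of $\Sigma_A$ are not cut, since the first term is strictly larger on them away from $0$. After a barycentric subdivision relative to $\Sigma_A$, we have a complete simplicial rational fan which contains $\Sigma_A$ and on whose cones $g$ is linear. It defines a rational triangulation $S$ of $\partial B$ with $A$ as a subcomplex.

The intersection of a simplex of $L$ with a simplex of $S$ is convex and is a union of simplices of $A$ which are faces of both. So it is empty or a common face, and $L\cup S$ is a complex. The cones over $(L\cup S)\times\{1\}$ form a simplicial rational fan in $\R^{n+1}$. We complete it and subdivide barycentrically relative to it. The cone over $B\times\{1\}$ is a union of cones of the resulting fan, because its boundary is. These cones cut out the required triangulation $T$ on $B\times\{1\}$.
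\end{proof}

\section{The counterexamples}

\subsection{The construction}

Let $G$, $L$ and $A$ be as in the third part, and let $B$ and $T$ be given by Proposition \ref{cell}. Put $N=|I|=m^{12}$, and let $(e_\nu)_{\nu\in I}$ be the canonical basis of $\F_7^N$.

\begin{prop}\label{rep}
There is a homomorphism $\rho:\pi_1(B\setminus|L|)\to D_N$ whose local groups have order at most $2$ and whose restriction to $\pi_1(\partial B\setminus|A|)$ is onto.
\end{prop}

\begin{proof}
We define $\rho$ on the fundamental group of the open set
\[
U=\R^4\setminus\bigl(|L|\cup\Sh(|A|)\bigr),
\]
which contains $B\setminus|L|$.

\emph{The walls.} For a segment $s$ of $G$, the \emph{wall} $W_s=\Sh(s+J)$ is a convex polyhedron of dimension $3$ in the hyperplane spanned by $s$ and $k$. Its relative boundary lies in $|L|\cup\Sh(|A|)$. So $W_s\cap U$ is a hypersurface without boundary, closed in $U$.

Proposition \ref{thick} describes how two walls meet. If $s$ and $s'$ have a common end $v$, their walls meet along $\Sh(v+J)$, which is disjoint from $U$. If a rear point $y$ of $s'$ is behind a front point of $s$, their walls meet along $\Sh(y+J)$, and they cross transversally there. There is no other intersection, and no point of $U$ lies on three walls.

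\emph{The homomorphism.} The sets $\Sh(y+J)$, for the two rear points $y$ of a segment, cut its wall into a middle piece and two outer pieces. For the segment $F_\nu(s)$, we label the outer pieces by $r_0$ and the middle piece by $r_{c(s)e_\nu}$. To a piecewise linear loop of $U$ in general position, we associate the product of the labels of the pieces that it crosses. The direction of crossing is irrelevant, since the labels have order two.

Suppose that $F_\nu(s')$ passes behind $F_\nu(s)$, and put $\gamma=c(s)e_\nu$. A small loop around the intersection of the two walls crosses, in turn, the middle piece of the front wall, an outer piece of the rear wall, the middle piece of the front wall again, and the middle piece of the rear wall. By Proposition \ref{twelve} and (\ref{conj}), its product is
\[
r_\gamma\,r_0\,r_\gamma\,r_{2\gamma}=1 .
\]
A homotopy in general position changes the product only by this relation and by the relations $r^2=1$. So we obtain a homomorphism $\rho:\pi_1(U)\to D_N$. We take the base point on $\partial B$, outside the walls.

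\emph{The local groups.} The vertices of $L$ are the points $v\pm\varepsilon k$ with $v\in V$. Near such a point there are only outer pieces of walls, all labelled $r_0$. So the local group is conjugate to a subgroup of $\{1,r_0\}$.

\emph{Surjectivity.} Let $\pi$ be the radial projection onto $\partial B$. Since $|L|\subset B$, the union of the walls meets $\partial B$ along $\pi(|L|)$. By Proposition \ref{thick}, the formula $\pi(x+uk)\mapsto\pi(x+tuk)$, for $0\leq t\leq1$, is a well defined deformation retraction of $\pi(|L|)$ onto the graph $\pi(G)$. By Alexander duality, $\partial B\setminus\pi(|L|)$ is connected.

Take any piece of a segment, and a point $x$ in it which is not an end, a front point or a rear point. Near $x+\varepsilon k$, the set $\pi(|L|)$ is a half-disc bordered by $|A|$. A small loop around $|A|$ in $\partial B$ crosses this half-disc once and meets no other wall. We join it to the base point inside $\partial B\setminus\pi(|L|)$. Its image under $\rho$ is then the label of the piece. So the image of $\pi_1(\partial B\setminus|A|)$ contains $r_0$ and, because the segments $Z_{ab}$ have weight $1$, all the reflections $r_{e_\nu}$. These generate $D_N$.
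\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Fix $n\geq4$ and take $m=48\cdot2^{n-4}$. Put
\[
Q=[-1,1]^{n-4},\qquad B_n=B\times Q .
\]
This is a starshaped $n$-cell, and every ray from $0$ meets its boundary once. Applying $n-4$ times the standard triangulation of the product of an ordered complex with an interval, we obtain a rational linear triangulation $T_n$ of $B_n$. So $\partial T_n$ is rationally starshaped. The set $|L|\times Q$ is the support of a subcomplex $L_n$ of codimension $2$, and (\ref{count}) gives
\[
f_0(L_n)=2^{n-4}f_0(L)\leq m^{12}=N .
\]
Composing $\rho$ with the projection onto $B\setminus|L|$, we get a homomorphism from $\pi_1(B_n\setminus|L_n|)$ onto $D_N$, with local groups of order at most $2$. By Corollary \ref{bound}, $T_n$ is not collapsible.

The subcomplex $L_n\cap\partial T_n$ has support $(|A|\times Q)\cup(|L|\times\partial Q)$, so it has codimension $2$ in $\partial T_n$. Its complement contains $(\partial B\setminus|A|)\times Q$. Hence the homomorphism is still onto when restricted to this complement, and its local groups still have order at most $2$. The last assertion follows from Corollary \ref{bound}, applied to $\partial T_n$.
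\end{proof}

\begin{rmq}
Theorem \ref{four} shows that, for $n\geq4$, the subdivisions in the theorem of Adiprasito and Benedetti on starshaped polyhedra cannot all be dispensed with. We have made no attempt to reduce the size of the examples.
\end{rmq}

\subsection{LVMB manifolds and collapsibility}

In \cite{T}, a simplicial sphere is associated to every LVMB manifold. For a LVM manifold, it is the boundary of a simplicial polytope. Conversely, every rationally starshaped sphere is associated to some LVMB manifold \cite[Section 5]{T}. Collapsibility separates the two families.

\begin{cor}
Let $d\geq3$. If the sphere associated to a LVM manifold has dimension $d$, it becomes collapsible after the removal of any facet. There is a LVMB manifold whose associated sphere has dimension $d$ and does not become collapsible, whichever facet is removed.
\end{cor}

\begin{proof}
The boundary of a simplicial polytope has a shelling which ends with any prescribed facet \cite{BM}, and a shellable ball is collapsible. For the second assertion, we apply the realization theorem of \cite{T} to the sphere $\partial T$ of Theorem \ref{four}, with $n=d+1$.
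\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} K. Adiprasito and B. Benedetti, \emph{Barycentric subdivisions of convex complexes are collapsible}, Discrete Comput. Geom. 64 (2020).

\bibitem{BZ} B. Benedetti and G. M. Ziegler, \emph{On locally constructible spheres and balls}, Acta Math. 206 (2011).

\bibitem{Bi} R. H. Bing, \emph{Some aspects of the topology of 3-manifolds related to the Poincar\'e conjecture}, in Lectures on Modern Mathematics II, Wiley, 1964.

\bibitem{BM} H. Bruggesser and P. Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. 29 (1971).

\bibitem{C} D. R. J. Chillingworth, \emph{Collapsing three-dimensional convex polyhedra}, Proc. Cambridge Philos. Soc. 63 (1967); correction, Math. Proc. Cambridge Philos. Soc. 88 (1980).

\bibitem{EI} G. Ewald and M.-N. Ishida, \emph{Completion of real fans and Zariski--Riemann spaces}, Tohoku Math. J. 58 (2006).

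\bibitem{F} R. H. Fox, \emph{Covering spaces with singularities}, in Algebraic Geometry and Topology, Princeton University Press, 1957.

\bibitem{G} R. E. Goodrick, \emph{Non-simplicially collapsible triangulations of $I^n$}, Proc. Cambridge Philos. Soc. 64 (1968).

\bibitem{K} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric Topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.2, 1997.

\bibitem{Li} W. B. R. Lickorish, \emph{Unshellable triangulations of spheres}, European J. Combin. 12 (1991).

\bibitem{O} J. O'Rourke, \emph{Art Gallery Theorems and Algorithms}, Oxford University Press, 1987.

\bibitem{T} J. Tambour, \emph{LVMB manifolds and simplicial spheres}, Ann. Inst. Fourier 62 (2012).

\bibitem{V} G. Viglietta, \emph{A theory of spherical diagrams}, arXiv preprint, 2021.

\end{thebibliography}

\end{document}
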